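\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\title{Isomorphisms of Symplectic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\hh}{\mathfrak h}
\newcommand{\git}{/\!\!/}
\newcommand{\red}{/\!\!/\!\!/}

\begin{document}
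\maketitle

\begin{abstract}
Let $H$ be a complex reductive group acting on a symplectic vector space
$V$, with generically free Hamiltonian reduction $V\red H$.
If the singular locus of $V\red H$ has codimension at least $12$, we show
that the variety $V\red H$ determines $H$ and $V$. The bound is optimal.
For reductions of smooth affine symplectic varieties, we show under the same
hypotheses that every isomorphism lifts to the quotient stacks.
\end{abstract}

\section{Introduction.}

Let $H$ be a complex reductive group, possibly disconnected.
Let $M$ be a smooth irreducible affine symplectic variety with a Hamiltonian
$H$-action and moment map $\mu$.
The symplectic quotient, or Hamiltonian reduction, is
\[
M\red H=(\mu^{-1}(0)\git H)_{\mathrm{red}}.
\]
We call it \emph{generically free} if the closed orbits with trivial
stabilizer form a nonempty dense subset.
For a symplectic representation $V$ we use the moment map
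$\langle\mu(v),\xi\rangle=\frac12\omega(\xi v,v)$, so that $\C[V\red H]$ is
a graded Poisson algebra.
The isomorphism problem asks whether the variety $V\red H$ determines the
pair $(H,V)$.

\begin{theorem}\label{thm:main}
Let $H\subset\Sp(V)$ and $H'\subset\Sp(V')$ be reductive subgroups with
generically free reductions $Y=V\red H$ and $Y'=V'\red H'$.
Assume that the singular locus of $Y$ has codimension at least $12$.
\begin{enumerate}
\item The varieties $Y$ and $Y'$ are isomorphic if and only if there is a
linear symplectic isomorphism
\[
\psi:V\longrightarrow V'\qquad\text{with}\qquad\psi H\psi^{-1}=H'.
\]
\item Every graded Poisson isomorphism $Y\to Y'$ is induced by such a
$\psi$, which is unique up to $H'$. In particular, the group of graded
Poisson automorphisms of $Y$ is $N_{\Sp(V)}(H)/H$.
\end{enumerate}
\end{theorem}

In the language of gauge theory, the Higgs branch determines the gauge group
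and the matter representation.
The hypotheses hold, for example, when $V=(U\oplus U^*)^{\oplus m}$ with $U$
faithful and $m\geq\dim H+6$.
The codimension in the theorem is always even, and both assertions fail in
codimension $10$; see Section \ref{sec:example}.

For finite groups, the isomorphism problem was solved by Prill \cite{Prill}.
Nagaoka \cite{Nagaoka} classified affine hypertoric varieties as conical
symplectic varieties.
The closest result is due to Herbig, Schwarz, and Seaton \cite{HSS}.
They solve the problem for faithful $1$-modular representations of groups
whose identity component is a torus, and for these groups they need a weaker
codimension condition than ours.
We know of no earlier general result when $H^\circ$ is nonabelian.

For ordinary quotients $V\git H$, the lifting of automorphisms was studied
by Kuttler \cite{Kuttler} and Schwarz \cite{Schwarz}.
The analogue of Theorem \ref{thm:main} for these quotients fails in
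arbitrarily large codimension: both $\Mat_{k\times n}\git\SL_k$ and
$\Mat_{(n-k)\times n}\git\SL_{n-k}$ are the cone over $\operatorname{Gr}(k,n)$.

Our second result applies to nonlinear actions and to arbitrary isomorphisms.

\begin{theorem}\label{thm:stack}
Let $Y=M\red H$ and $Y'=M'\red H'$ be generically free.
Assume that the singular locus of $Y$ has codimension at least $12$.
Then every isomorphism of varieties $Y\to Y'$ lifts to an isomorphism of
stacks
\[
[\mu^{-1}(0)/H]\cong[\mu'^{-1}(0)/H'].
\]
\end{theorem}

The first half of the proof follows an idea of Jia \cite{Jia}.
He uses an abstract isomorphism to transport a dilation to a nilpotent orbit
closure. The transported action fixes the vertex, and its tangent
representation turns out to be a scaling twisted by a cocharacter.
In Section \ref{sec:dilation} we treat the dilation of $Y'$ in the same way,
and we show that the twist vanishes.
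In Section \ref{sec:bundles} we compare the two principal bundles over the
smooth locus, using the second Chern class of the tangent bundle and
Bogomolov's inequality.
Characteristic classes are compared in a similar spirit in anomaly matching
on Higgs branches \cite{STZ}.

\section{The zero fiber of the moment map.}\label{sec:fiber}

Put $Z=\mu^{-1}(0)$, regarded as a scheme, and put $Y=M\red H$.
Let $\pi$ be the quotient map.
A \emph{stratum} of $Y$ is a connected component of the set of closed orbits
with a given conjugacy class of stabilizers. There are finitely many strata.
Let $S\subset Y$ be the open set of closed orbits with trivial stabilizer,
and put $P=\pi^{-1}(S)$.
Then $Z$ is smooth along $P$, the map $P\to S$ is a principal $H$-bundle,
and $S$ is symplectic of pure dimension $\dim M-2\dim H$.

We use the symplectic slice theorem \cite{Losev}; see also \cite{Mayrand}.
Let $y\in Y$ correspond to a closed orbit $Hx$ with stabilizer $K$.
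The slice representation of $K$ is $W=(\hh x)^\perp/\hh x$.
Let $Z_W$ be the zero fiber of its moment map.
Then $Z$ and $H\times^KZ_W$ are equivariantly isomorphic over analytic
neighborhoods of $y$ and $0$, and hence over the completed local rings.
The induced isomorphism of germs
\[
(Y,y)\cong(W\red K,0)
\]
preserves strata and Poisson brackets.
Write $W=W^K\oplus W_1$. Then $W\red K=W^K\times(W_1\red K)$, and the stratum
through $y$ corresponds to $W^K$. So every stratum has even dimension.

The next lemma uses the standard argument for nilpotent cones; compare
\cite{Ginzburg}.

\begin{lemma}\label{lem:isotropic}
For a symplectic representation $V$, we have
$\dim\pi^{-1}(0)\leq\frac12\dim V$.
\end{lemma}

\begin{proof}
By the Hilbert--Mumford criterion, the null cone is a finite union of sets
$H\cdot V_{>0}$, where $V_{>0}$ is the sum of the positive weight spaces of
a cocharacter.
So each component of $\pi^{-1}(0)$ is a translate of $\overline{H^\circ C}$
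for an irreducible subvariety $C\subset V_{>0}\cap Z$.
By generic smoothness, its general tangent space is a translate of
$\hh v+T_vC$ for a smooth point $v\in C$.
The space $\hh v$ is isotropic because $\mu(v)=0$.
It is orthogonal to $T_vC$ because $\mu$ vanishes on $C$.
Finally, $T_vC$ lies in the isotropic space $V_{>0}$.
Thus the component is isotropic.
\end{proof}

\begin{lemma}\label{lem:dimension}
For every stratum $T\subset Y$,
\[
\dim\pi^{-1}(T)\leq\tfrac12(\dim M+\dim T).
\]
If $Z$ is nonempty, then $\dim Y\geq\dim M-2\dim H$.
\end{lemma}

\begin{proof}
Take the slice at a point of $T$. Then
\[
\dim T=\dim W^K,\qquad \dim M=2\dim H/K+\dim W^K+\dim W_1.
\]
By Lemma \ref{lem:isotropic}, the fiber of $\pi$ at this point has dimension
at most $\dim H/K+\frac12\dim W_1$. This proves the first inequality.
The second follows because $\dim Z\geq\dim M-\dim H$.
\end{proof}

\begin{lemma}\label{lem:smooth}
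If $S$ is dense in $Y$, then $S$ is the smooth locus of $Y$.
\end{lemma}

\begin{proof}
Suppose that $y\notin S$ is a smooth point, and put $Y_1=W_1\red K$.
Then $Y_1$ is smooth at its vertex. It has positive dimension because $S$ is
dense.
Its Poisson bivector is nondegenerate on the free locus, whose complement
has codimension at least two. So the bivector is nondegenerate at the vertex.
But the bracket has degree $-2$, and $\C[Y_1]$ has no elements of degree
one. Hence the bivector vanishes at the vertex, a contradiction.
\end{proof}

\begin{proposition}\label{prop:fiber}
Assume that $Z$ is nonempty and that
\[
\dim(Y\setminus S)\leq\dim M-2\dim H-8.
\]
Then $Z$ is a normal local complete intersection, and $Z\setminus P$ has
codimension at least four in $Z$. In particular, $S$ is dense in $Y$.
If $M$ is a symplectic representation, then $Z$ is irreducible, $P$ has no
nontrivial finite \'etale cover, and
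\[
\Pic P=0,\qquad H^1(P,\OO_P)=0.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dimension}, $\dim(Z\setminus P)\leq\dim M-\dim H-4$.
Every component of $Z$ has dimension at least $\dim M-\dim H$.
So $P$ is dense, and $Z$ is a local complete intersection that is smooth in
codimension three. It is therefore Cohen--Macaulay and normal.

In the linear case $Z$ is a cone. So it is contractible, and it is
irreducible because it is normal.
We use two theorems of Grothendieck on local rings that are complete
intersections.
Such a ring of dimension at least three is pure \cite[X, 3.4]{SGA2}.
Hence finite \'etale covers of $P$ extend to $Z$, and are trivial.
Such a ring is factorial if it is regular in codimension at most three
\cite[XI, 3.14]{SGA2}.
Hence the graded ring $\C[Z]$ is factorial, and $\Pic P=0$.
The vanishing of $H^1(P,\OO_P)$ follows because $Z$ is affine and has depth
at least three along $Z\setminus P$.
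\end{proof}

Consider the example $V=(U\oplus U^*)^{\oplus m}$ from the introduction.
A stratum with stabilizer $K\neq1$ has dimension at most
$\dim V^K\leq\dim V-2m$.
By Proposition \ref{prop:fiber}, the hypotheses of Theorem \ref{thm:main}
hold when $m\geq\dim H+6$.

\section{Dilations and the vertex.}\label{sec:dilation}

In Sections \ref{sec:dilation} and \ref{sec:bundles}, $Y=V\red H$ and
$Y'=V'\red H'$ are generically free, and their singular loci have
codimension at least $12$. Objects attached to $Y'$ carry a prime. Put
\[
R=\C[Z],\qquad A=R^H=\bigoplus_{d\geq0}A_d.
\]
By Proposition \ref{prop:fiber}, $R=\Gamma(P,\OO_P)$ and $A=\Gamma(S,\OO_S)$.
Since $Z$ is cut out by quadrics, $R_0=\C$ and $R_1=V^*$.
Let $\sigma$ be the dilation action of $\Gm$ on $Y$, and let $\epsilon$ be
its Euler vector field. We also write $\omega$ for the symplectic form on
$S$. It has weight two.

Choose a maximal compact subgroup $H_c\subset H$, and a maximal compact
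subgroup of $\Sp(V)$ containing it.
We obtain an antilinear map $j:V\to V$ commuting with $H_c$ such that
\[
j^2=-1,\qquad\omega(ju,jv)=\overline{\omega(u,v)},
\]
and $\langle u,v\rangle=\omega(u,jv)$ is a positive definite Hermitian form.
The map $j$ normalizes $H$ and preserves $Z$. So
\[
f^\dagger=\overline{f\circ j}
\]
defines an antilinear graded automorphism of $R$.
It exchanges the semi-invariants of any character $\chi$ of $H$ with those
of $\chi^{-1}$.

\begin{lemma}\label{lem:forms}
A nonzero homogeneous $k$-form on $S$ has weight at least $k$.
\end{lemma}

\begin{proof}
Let $\alpha$ be such a form, of weight $e$. We may assume that $V\ne0$.
Choose $y\neq0$ in $S$ with $\alpha_y\neq0$.
By the Kempf--Ness theorem \cite{KN}, an orbit is closed if and only if it
contains a point $v$ with $\langle\hh v,v\rangle=0$. The stabilizer of such
a point is the complexification of its stabilizer in $H_c$.
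Choose such a $v$ above $y$, and put $L=\C v+\C jv$.

The equations $\mu(v)=0$ and $\langle\hh v,v\rangle=0$ together say that
$\omega(\hh L,L)=0$.
Each nonzero $w\in L$ satisfies $L=\C w+\C jw$.
So $w$ satisfies the same equations and has trivial stabilizer.
Thus $L\setminus\{0\}\subset P$.

Let $U$ be the symplectic orthogonal of $\hh L=\hh w+j\hh w$.
It is the Hermitian complement of $\hh w$ in $T_wZ=(\hh w)^\perp$.
Hence $d\pi_w$ maps $U$ isomorphically onto $T_{\pi(w)}S$. The map
\[
L\setminus\{0\}\longrightarrow\Lambda^kU^*,
\qquad w\longmapsto(\pi^*\alpha)_w|_U,
\]
is regular, nonzero, and homogeneous of degree $e-k$.
Since $\dim L=2$, it is polynomial. Therefore $e\geq k$.
\end{proof}

\begin{lemma}\label{lem:vertex}
Every homogeneous derivation of $A$ of negative degree is induced by a
constant vector field in $V^H$.
If $Y\cong Y'$, then some isomorphism takes the vertex to the vertex.
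\end{lemma}

\begin{proof}
Let $D\ne0$ have degree $d<0$. The one-form $\alpha=\iota_D\omega$ has
weight $d+2$. By Lemma \ref{lem:forms}, $d=-1$ and $d\alpha=0$.
Cartan's formula gives $\alpha=d(\iota_\epsilon\alpha)$, and
$\iota_\epsilon\alpha\in A_1=(V^*)^H$. This proves the first assertion.

Write $Y=V^H\times Y_1$. For $y\in Y$, consider the subspace of $T_yY$
spanned by the values of all derivations of $A$.
By the first assertion, it is $V^H$ at the vertex, and hence at every point
of $V^H\times\{0\}$.
At every other point it is larger, because the Euler field of $Y_1$ does not
vanish there.
So an isomorphism $Y\to Y'$ takes $V^H$ onto $V'^{H'}$.
Now compose with a translation.
\end{proof}

The following lemma is a case of a theorem of Namikawa \cite{Namikawa}.
We give the short argument.

\begin{lemma}\label{lem:moser}
Every symplectic form of weight two on $S$ is the image of $\omega$ under a
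graded automorphism of $A$.
\end{lemma}

\begin{proof}
The closed two-forms of weight two form a finite-dimensional space $\Lambda$.
The algebraic group of graded automorphisms of $A$ acts on it.
Let $\eta\in\Lambda$ be nondegenerate.
Given $\beta\in\Lambda$, define a vector field $D$ of degree zero by
$\iota_D\eta=\frac12\iota_\epsilon\beta$.
Its Lie derivative satisfies $L_D\eta=\beta$.
So the orbit of $\eta$ is open in $\Lambda$. Any two open orbits coincide.
\end{proof}

\begin{lemma}\label{lem:symmetric}
Let $\delta$ be a diagonalizable derivation of $A$ of degree zero, with
integer eigenvalues. Assume that $\delta$ preserves a symplectic form of
weight two on $S$.
Then the eigenvalues $b$ and $-b$ of $\delta$ have the same multiplicity on
each $A_d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moser}, we may assume that $\delta$ preserves $\omega$.
Then $\iota_\delta\omega$ is closed of weight two, so it is the differential
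of an element of $A_2$. This element lifts to an invariant quadratic form on
$V$. Hence $\delta$ is induced by some $\xi\in\mathfrak{sp}(V)^H$.

The Lie algebra $\mathfrak{sp}(V)^H$ is reductive, and the elements
commuting with $j$ form a compact real form.
Let $\mathfrak t$ be a Cartan subalgebra of this real form.
Since $\delta$ is diagonalizable, we may replace $\xi$ by its semisimple
part. After conjugation, $\xi\in\mathfrak t\oplus i\mathfrak t$.
Since $\delta$ has real eigenvalues, the component in $\mathfrak t$ acts
trivially on $A$, and we may discard it.
Now $j\xi=-\xi j$. So $f\mapsto f^\dagger$ exchanges the two eigenspaces.
\end{proof}

Let $\widehat A=\prod_dA_d$ be the completed local ring at the vertex, and
put $F^d=\prod_{e\geq d}A_e$.
We call an automorphism of $\widehat A$ \emph{unipotent} if it preserves
each $F^d$ and acts trivially on each $F^d/F^{d+1}$.

\begin{proposition}\label{prop:graded}
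Every isomorphism of $\C$-algebras $\phi:\widehat A'\to\widehat A$ has the
form $u\circ\phi_0$, where $\phi_0$ comes from a graded isomorphism
$A'\to A$ and $u$ is unipotent.
\end{proposition}

\begin{proof}
Use $\phi$ to transport $\sigma'$ and $\epsilon'$ to $\widehat A$.
The derivation $\epsilon'$ preserves the maximal ideal.
By Lemma \ref{lem:vertex}, it has no homogeneous component of negative
degree. So $\sigma'$ preserves each $F^d$.

We first linearize $\sigma'$.
Let $\bar\epsilon$ be the average of the conjugates of $\epsilon$ by
$\sigma'(t)$, $|t|=1$, computed on each $\widehat A/F^d$.
This derivation commutes with $\sigma'$ and acts on $F^d/F^{d+1}$ by the
scalar $d$.
Its $d$-eigenspace therefore maps isomorphically onto $F^d/F^{d+1}=A_d$.
The inverse maps define a unipotent automorphism $u$ with
$u\epsilon u^{-1}=\bar\epsilon$.
Replace $\phi$ by $u^{-1}\phi$. Then $\sigma$ and $\sigma'$ commute.
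The weight spaces of each action are finite-dimensional and stable under the
other action. So $\phi$ identifies $A'$ with $A$, and this algebra is
bigraded. By Lemma \ref{lem:smooth}, $S=S'$.

We next show that $\delta=\epsilon'-\epsilon$ preserves a symplectic form of
weight two for both gradings.
Decompose $\omega'$ into $\sigma$-homogeneous components.
They are closed and have $\sigma'$-weight two.
By Lemma \ref{lem:forms}, their $\sigma$-weights are at least two.
Let $\eta$ be the component of $\sigma$-weight two, and put $2n=\dim Y$.
The ratio $\omega'^n/\omega^n$ is a unit of $A$, hence a constant.
So $\omega'^n$ has $\sigma$-weight $2n$, and $\eta^n=\omega'^n$.
Thus $\eta$ is symplectic, and $L_\delta\eta=0$.

Let $N(a,b)$ be the dimension of the subspace of $A$ on which $\epsilon=a$
and $\delta=b$. On this subspace $\epsilon'=a+b$.
Apply Lemma \ref{lem:symmetric} to $Y$ and to $Y'$. We obtain
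\[
N(a,b)=N(a,-b),\qquad N(a,b)=N(a+2b,-b).
\]
Hence $N(a,b)=N(a+2kb,b)$ for every $k\in\mathbb Z$.
Since $N(a,b)=0$ for $a<0$, we have $N(a,b)=0$ whenever $b\neq0$.
Therefore $\delta=0$, and the modified isomorphism is graded.
\end{proof}

\section{Comparison of the principal bundles.}\label{sec:bundles}

\subsection{An inequality of trace forms}

The number $12$ enters through the following lemma.

\begin{lemma}\label{lem:index}
Let $\mathfrak s$ be a simple ideal of $\hh$.
There is a rational number $b>0$ such that
\[
\tr_V(\xi^2)-2\tr_{\hh}(\xi^2)=b\,\tr_{\mathfrak s}(\xi^2)
\qquad\text{for all }\xi\in\mathfrak s.
\]
\end{lemma}

\begin{proof}
Invariant quadratic forms on $\mathfrak s$ are proportional.
So it suffices to show that the left side is positive on the coroot
$\lambda$ of the highest root.
We view $\lambda$ as a cocharacter of $H$, and write $V_i$ and $\hh_i$ for
its weight spaces. Put
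\[
p=\sum_{i>0}\dim V_i,\qquad m=\dim\hh_1.
\]
We have $\dim\hh_2=1$, and $\hh_i=0$ for $i>2$.

Let $L$ be the centralizer of $\lambda$ in $H$.
The group $\bar L=L/\lambda(\Gm)$ acts on $V_0$, and the zero fiber of its
moment map is $Z\cap V_0$.
The map $V_0\git L\to V\git H$ is finite by Luna's theorem \cite{Luna}.
It sends $V_0\red\bar L$ into $Y\setminus S$, because no point of $V_0$ has
trivial stabilizer. By Lemmas \ref{lem:dimension} and \ref{lem:smooth},
\[
\dim V_0-2(\dim\hh_0-1)\leq\dim V_0\red\bar L\leq\dim V-2\dim H-12.
\]
Since $\dim V-\dim V_0=2p$ and $\dim H-\dim\hh_0=2m+2$, this says that
$p\geq2m+9$. Therefore
\[
\tr_V(\lambda^2)\geq2p\geq4m+18>4m+16=2\tr_\hh(\lambda^2).\qedhere
\]
\end{proof}

\subsection{Semistability}

Fix a graded isomorphism $Y\cong Y'$, and use it to identify $S$ with $S'$.
If $Y$ is smooth, then $H=H'=1$ by Lemma \ref{lem:smooth}, and the
isomorphism is linear. Assume that $Y$ is singular, so that $0\notin P$ and
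$0\notin P'$.

The variety $\PP Z\subset\PP V$ is a normal complete intersection.
Its open subset $\PP P=P/\Gm$ is smooth, and the complement has codimension
at least four.
By Proposition \ref{prop:fiber}, $\PP P$ has no nontrivial finite \'etale
cover, and $\Pic\PP P$ is generated by $\OO(1)$.

A $\Gm$-equivariant vector bundle $\mathcal E$ on $S$ pulls back to $P$ and
descends to a bundle $\mathcal E_P$ on $\PP P$.
In the same way it gives a bundle $\mathcal E_{P'}$ on $\PP P'$.

\begin{lemma}\label{lem:degree}
Let $\mathcal L$ be a $\Gm$-equivariant line bundle on $S$.
If $\mathcal L_P\cong\OO(m)$, then $\mathcal L_{P'}\cong\OO(m)$.
\end{lemma}

\begin{proof}
The variety $P$ has trivial Picard group and only constant units.
So the linearization of $\pi^*\mathcal L$ is given by a character $\chi$ of
$H$ and by the integer $m$.
The sections of $\mathcal L$ of weight $d$ are the $\chi$-semi-invariants in
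$R_{d+m}$. Nonzero sections exist because $S$ is quasi-affine.
Let $w(\mathcal L)$ be the least weight of a nonzero section.
Since $f\mapsto f^\dagger$ exchanges $\chi$ and $\chi^{-1}$ and preserves
degrees,
\[
2m=w(\mathcal L^{-1})-w(\mathcal L).
\]
The right side does not depend on $P$.
\end{proof}

Consider the principal $H'$-bundle
\[
Q=(P\times_SP')/\Gm\longrightarrow\PP P.
\]
For a representation $U$ of $H'$, put $\FF_U=Q\times^{H'}U$.
Equivalently, $\FF_U=\mathcal U_P$ for the bundle $\mathcal U=P'\times^{H'}U$
on $S$. The bundle $\mathcal U_{P'}$ is trivial.

\begin{lemma}\label{lem:semistable}
The reflexive extension of $\FF_U$ to $\PP Z$ has trivial determinant and is
slope semistable with respect to $\OO(1)$.
\end{lemma}

\begin{proof}
The determinant is trivial by Lemma \ref{lem:degree}.
The first term of the Harder--Narasimhan filtration is unique, hence
$H$-equivariant.
So it comes from a $\Gm$-equivariant subsheaf $\mathcal G\subset\mathcal U$
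on $S$. Let $s$ be its rank, and write $(\det\mathcal G)_P\cong\OO(m)$.
By Lemma \ref{lem:degree}, the nonzero map
$\det\mathcal G\to\Lambda^s\mathcal U$ gives a nonzero map from $\OO(m)$ to
a trivial bundle on $\PP P'$. Hence $m\leq0$.
\end{proof}

\subsection{The second Chern class}

\begin{lemma}\label{lem:trivial}
The principal bundle $Q$ is trivial.
\end{lemma}

\begin{proof}
We cut $\PP Z$ down to a surface $\Sigma$ by successive general
hypersurfaces of large degree.
At each step the variety remains normal, and the reflexive extensions of
$\FF_{V'}$ and $\FF_{\hh'}$ remain reflexive \cite[Corollary 1.1.14]{HL}.
They remain semistable by Flenner's restriction theorem
\cite[Theorem 7.1.1]{HL}.
Global sections lift at each step, because $H^1(\FF(-a))=0$ for $a\gg0$ when
$\FF$ is reflexive on a normal projective variety of dimension at least two
\cite[XII, 1.4]{SGA2}.
The surface $\Sigma$ is smooth, lies in $\PP P$, and is a complete
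intersection in $\PP V$.
So it is simply connected, and $H^1(\Sigma,\OO_\Sigma)=0$.
For a bundle $\mathcal E$ on $\PP P$, put
\[
k(\mathcal E)=-\frac{2}{\deg\Sigma}\int_\Sigma\ch_2(\mathcal E).
\]

We compute this number in two ways for $\mathcal E=(T_S)_P(-1)$.
At $v\in P$, the space $T_{\pi(v)}S$ is the middle cohomology of the complex
\[
0\longrightarrow\hh\xrightarrow{\ \xi\mapsto\xi v\ }V
\xrightarrow{\ d\mu_v\ }\hh^*\longrightarrow0,
\]
which is exact elsewhere. Both maps are linear in $v$, and $\hh^*\cong\hh$
as representations of $H$. The same statements hold for $P'$.
So in the Grothendieck group of $\PP P$ we have
\[
\begin{aligned}
{}[\mathcal E]
&=[V\otimes\OO]-[\hh\otimes\OO(-1)]-[\hh\otimes\OO(1)]\\
&=[\FF_{V'}]-[\FF_{\hh'}(-1)]-[\FF_{\hh'}(1)].
\end{aligned}
\]
Applying $k$, we obtain
\begin{equation}\label{eq:chern}
2\dim H=2\dim H'+k(\FF_{V'})-2k(\FF_{\hh'}).
\end{equation}

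Since $\PP P$ has no nontrivial finite \'etale cover, $Q$ reduces to the
identity component $H'^\circ$. Fix a reduction.
Then $\FF_U$ is defined for every representation $U$ of $H'^\circ$.
By Chern--Weil theory, $k(\FF_U)$ is a linear function of the invariant
quadratic form $\xi\mapsto\tr_U(\xi^2)$ on $\hh'$. Write
\[
\hh'=\mathfrak z\oplus\mathfrak s_1\oplus\cdots\oplus\mathfrak s_r,
\]
where $\mathfrak z$ is the center and the $\mathfrak s_i$ are simple.
A character of $H'^\circ$ is a direct summand of a representation of $H'$.
By Lemma \ref{lem:semistable}, its line bundle has degree zero and is
therefore trivial.
So quadratic forms on $\mathfrak z$ contribute nothing to $k$.
By Lemma \ref{lem:index}, equation \eqref{eq:chern} becomes
\[
2(\dim H-\dim H')=\sum_ib_i\,k(\FF_{\mathfrak s_i}),\qquad b_i>0.
\]

Each $\FF_{\mathfrak s_i}|_\Sigma$ has trivial determinant and is a direct
summand of $\FF_{\hh'}|_\Sigma$. So it is semistable.
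Bogomolov's inequality \cite[Theorem 3.4.1]{HL} says that such a bundle has
$c_2\geq0$. Thus $k(\FF_{\mathfrak s_i})\geq0$ and $\dim H\geq\dim H'$.
Exchanging the two reductions gives the opposite inequality.
Hence every $k(\FF_{\mathfrak s_i})$ vanishes, and so does $k(\FF_{V'})$.

The bundle $\FF_{V'}|_\Sigma$ is therefore semistable with $c_1=0$ and
$c_2=0$. Such a bundle is an iterated extension of unitary flat bundles
\cite[Theorems 1 and 2]{Simpson}.
Since $\Sigma$ is simply connected and $H^1(\Sigma,\OO_\Sigma)=0$, it is
trivial.
Lift a basis of its sections to $\PP P$.
Their determinant is a nonzero regular function on $\PP P$, hence a nonzero
constant. So $\FF_{V'}$ is trivial.

Since $V'$ is faithful, $Q$ is a reduction to $H'$ of the trivial
$\GL(V')$-bundle. It is given by a morphism from $\PP P$ to the affine
variety $\GL(V')/H'$. This morphism is constant, so $Q$ is trivial.
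\end{proof}

\begin{proposition}\label{prop:lift}
Every graded isomorphism $Y\to Y'$ is induced by a linear isomorphism
$\psi:V\to V'$ with $\psi(Z)=Z'$ and $\psi H\psi^{-1}=H'$.
The map $\psi$ is unique up to $H'$.
If the given isomorphism is Poisson, then $\psi$ is symplectic.
\end{proposition}

\begin{proof}
We may assume that $Y$ is singular.
By Lemma \ref{lem:trivial}, $Q$ has a section. This is a $\Gm$-equivariant
morphism $\psi:P\to P'$ over $S$.
Its coordinates lie in $R_1=V^*$, so it is the restriction of a unique
linear map $V\to V'$.
Two such morphisms differ by a map $\PP P\to H'$, which is constant.
This proves uniqueness. It also shows that $\psi h\in H'\psi$ for every
$h\in H$.

By symmetry, there is a linear map $\psi':V'\to V$ with the analogous
properties. The uniqueness argument gives $\psi'\psi\in H$ and
$\psi\psi'\in H'$.
Thus $\psi$ is an isomorphism, $\psi(Z)=Z'$, and $\psi H\psi^{-1}=H'$.

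Suppose that the given isomorphism is Poisson.
Then the constant two-form $\beta=\psi^*\omega'-\omega$ on $V$ restricts to
zero on $P$.
For $v\in P$, the linear form $\beta(v,-)$ vanishes on $T_vZ=(\hh v)^\perp$.
Hence
\[
\beta(v,-)=\omega(\xi(v)v,-)
\]
for a unique $\xi(v)\in\hh$.
The map $\xi:P\to\hh$ is regular and homogeneous of degree zero, so it is
constant. Since $P$ spans $V$, we have $\beta=\omega(\xi-,-)$.
The right side is symmetric. Therefore $\beta=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A symplectic isomorphism $\psi$ with $\psi H\psi^{-1}=H'$ induces a graded
Poisson isomorphism $Y\to Y'$.

Conversely, suppose that $Y\cong Y'$.
Then the singular locus of $Y'$ also has codimension at least $12$.
By Lemma \ref{lem:vertex}, the completed local rings at the two vertices are
isomorphic.
By Proposition \ref{prop:graded}, there is a graded isomorphism $Y\to Y'$.
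By Lemma \ref{lem:moser}, we may choose it to be Poisson.
Both assertions now follow from Proposition \ref{prop:lift}.
\end{proof}

\section{Nonlinear reductions and the optimal bound.}

\subsection{Lifting to the quotient stacks}

We keep the notation of Section \ref{sec:dilation} for the next lemma.

\begin{lemma}\label{lem:unipotent}
Every unipotent automorphism $u$ of $\widehat A$ extends to an
$H$-equivariant automorphism of $R\otimes_A\widehat A$.
\end{lemma}

\begin{proof}
Write $\log u=\sum_{d\geq1}D_d$, where $D_d$ is a derivation of $A$ of
degree $d$. Consider the exact sequence
\[
0\longrightarrow\hh\otimes\OO_P\longrightarrow T_P
\longrightarrow\pi^*T_S\longrightarrow0.
\]
By Proposition \ref{prop:fiber}, it remains exact on global sections.
Since $H\times\Gm$ is reductive, $D_d$ lifts to an $H$-invariant derivation
$\widetilde D_d$ of $R$ of degree $d$.
Each isotypic component of $R$ is a finitely generated graded $A$-module.
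So the corresponding component of $R\otimes_A\widehat A$ is the product of
its graded pieces.
The series $\exp(\sum_d\widetilde D_d)$ converges on each such component and
defines the required automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stack}]
Identify $Y$ with $Y'$. By Lemma \ref{lem:smooth}, $S=S'$.
By Proposition \ref{prop:fiber}, $Z$ and $Z'$ are normal, and functions on
$P$ and $P'$ extend to them.

Fix a closed point $y\in Y$, and let a hat denote base change to
$\widehat Y=\Spec\widehat\OO_{Y,y}$.
Let $(K,W)$ and $(K',W')$ be the two slice representations at $y$.
Their reductions are generically free, with singular loci of codimension at
least $12$, since these conditions can be checked near the vertex.
The slice theorem identifies the completed local rings of $W\red K$ and
$W'\red K'$.
Factor this isomorphism as in Proposition \ref{prop:graded}.
The graded factor lifts by Proposition \ref{prop:lift}, and the unipotent
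factor lifts by Lemma \ref{lem:unipotent}.
We obtain an isomorphism of stacks over $\widehat Y$,
\begin{equation}\label{eq:formal}
[\widehat Z/H]\cong[\widehat Z'/H'].
\end{equation}

It remains to glue these isomorphisms. Put
\[
\widetilde Z=\Spec\Gamma(P\times_SP',\OO).
\]
This scheme has an action of $H\times H'$ and equivariant maps to $Z$ and
$Z'$. We claim that it is an $H'$-torsor over $Z$ and an $H$-torsor over
$Z'$.
The claim can be checked after base change to $\widehat Y$ for every $y$,
and the construction of $\widetilde Z$ commutes with this flat base change.

Let $T$ be the fiber product of $\widehat Z$ and $\widehat Z'$ over the
stack \eqref{eq:formal}.
It is an $H'$-torsor over $\widehat Z$ and an $H$-torsor over $\widehat Z'$.
In particular, it is affine and flat over $Z$.
Its part over $S$ is $\widehat P\times_{\widehat S}\widehat P'$.
Since functions on $P$ extend to $Z$, flatness shows that functions on this
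open subset extend uniquely to $T$.
Thus $T$ is the base change of $\widetilde Z$, which proves the claim.
Therefore
\[
[Z/H]\cong[\widetilde Z/(H\times H')]\cong[Z'/H']
\]
over $Y$.
\end{proof}

\subsection{An example in codimension ten}\label{sec:example}

The example comes from triality. In gauge theory, it reflects the duality of
the $\operatorname{SU}(2)$ theory with four flavors \cite{SW}.
For that representation, the number $b$ of Lemma \ref{lem:index} is zero.

\begin{proposition}
Both assertions of Theorem \ref{thm:main} fail if $12$ is replaced by $10$.
\end{proposition}

\begin{proof}
Let $\SL_2$ act on the first factor of $\C^2\otimes\C^8$.
The reduction is the minimal nilpotent orbit closure
$X\subset\mathfrak{so}_8$, which has dimension $10$ \cite{KP}.
Its free locus is $X\setminus\{0\}$.
Triality is a graded Poisson automorphism of $X$.
The normalizer of $\SL_2$ in $\Sp(\C^2\otimes\C^8)$ is
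$\SL_2\cdot\operatorname{O}_8$, so triality does not lift.
Thus the second assertion fails.

Let $\nu$ and $\nu'$ be the cocharacters of $\operatorname{SO}_8$ whose
weights on $\C^8$ are
\[
(2,0,0,0,0,0,0,-2)\qquad\text{and}\qquad(1,1,1,1,-1,-1,-1,-1).
\]
A diagram automorphism of $\mathfrak{so}_8$ exchanges their differentials.
Let $\Gm$ act on $W=T^*\C^6$ through scalar multiplication on $\C^6$. Put
\[
H=\SL_2\times\Gm,\qquad
V=(\C^2\otimes\C^8_\nu)\oplus W,\qquad
V'=(\C^2\otimes\C^8_{\nu'})\oplus W.
\]
By reduction in stages, both reductions have the form
$(X\times W)\red\Gm$, and the diagram automorphism identifies them.

A closed orbit lying above $(x,w)\in X\times W$ has trivial stabilizer if
$x\neq0$ and $w\neq0$.
The locus $w=0$ has dimension at most $10$.
The locus $x=0$ is $W\red\Gm$. It has dimension $10$, and its stabilizers
contain $\SL_2$.
Since $\dim V-2\dim H=20$, Proposition \ref{prop:fiber} and Lemma
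\ref{lem:smooth} show that both reductions are generically free, with
singular loci of codimension $10$.

The connected center of $H$ has nonzero fixed vectors in $V$, but none in
$V'$. So the two pairs are not isomorphic, and the first assertion fails.
\end{proof}

\end{document}
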